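# AN ELEMENTARY APPROACH TO CONFIDENCE BANDS IN TIME SERIES REGRESSION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Zhao and Wu on simultaneous confidence bands for the mean function in stochastic regression models. Their assumptions are unchanged, and long-range dependence is allowed. Martingale moderate deviations, inclusion–exclusion and chaining are replaced by one Lindeberg replacement and one variance bound, both proved in full. Their band for the volatility function follows under a weaker bandwidth condition.

*AMS subject classifications.* Primary 62G08; secondary 62G15, 60F05.

*Key words and phrases.* Confidence band, Gumbel distribution, Lindeberg method, long-range dependence, martingale, nonparametric regression.

## 1. Introduction

A parametric time series model can be checked by asking whether its fitted curves stay inside nonparametric simultaneous confidence bands (SCB). Such bands require the limiting law of the maximal deviation of a curve estimate. We study this law in the model

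$$Y_i=\mu(X_i)+\sigma(X_i)\varepsilon_i,\qquad i=1,\ldots,n,\tag{1.1}$$

with stationary regressors and independent and identically distributed (i.i.d.) errors. The regressors may depend on earlier errors, as in the autoregression $X_i=Y_{i-1}$. Conditioning on the design therefore does not reduce the problem to independent summands.

For independent data the theory goes back to Bickel and Rosenblatt [2] and Johnston [6]. Zhao and Wu [16] treated (1.1) under a general dependence condition. Their main result, Theorem 2 in [16], is a Gumbel limit for the maximal deviation of the Nadaraya–Watson estimate over a grid whose mesh is of the order of the bandwidth $b_n$. They compute joint tail probabilities from the multivariate martingale moderate deviation theorem of Grama and Haeusler [5] and sum them by inclusion–exclusion. Remainders are controlled by a chaining argument from [15] and a moment inequality from [14]. Liu and Wu [9] later obtained bands over a whole interval, using $m$-dependent approximation, blocking and additional assumptions on the process.

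Gaussian approximations for high-dimensional martingales offer another route. The result in [16] requires $(\log n)^3/(nb_n^3)\to0$. Applied as stated, Theorem 3.1 of Belloni and Oliveira [1] and Proposition 2.1 of Cattaneo, Masini and Underwood [4] require the powers $7$ and $5$ of $\log n$, respectively. Su and Sun [12] obtain optimal rates under fixed moment bounds on the normalized increments, whereas here their third moments grow like $b_n^{-3/2}$.

In this paper we prove the theorem of [16] directly, from two observations. First, each $X_i$ falls in at most one kernel window, so the vector of kernel sums moves in one coordinate at a time. Lindeberg's method with a product test function then meets no mixed derivatives and no factor depending on the dimension. Its error is of order $\{(\log n)^3/(nb_n^3)\}^{1/2}$, exactly the quantity assumed to vanish. Second, every remainder can be handled by summing variances over the grid, provided that the variance bound retains the cancellation due to the symmetry of the kernel. No limit theorem for dependent variables and no exponential inequality is used.

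The individual devices are known. The replacement method is Lindeberg's [8], and its martingale form, with a Gaussian variable carrying the unspent variance, appears in Bolthausen [3] and Röllin [11]. The closest earlier argument is Theorem 2.1 of [1], which treats smooth functions of martingales with random quadratic variation. Our Proposition 1 adapts that scheme to diagonal covariances. That disjoint windows should behave independently underlies both [16] and the strong approximation of Neumann and Kreiss [10], and is a discrete counterpart of Knight's theorem [7]. The projection technique in Lemma 1 follows Wu [13, 14].

Some notation is needed. We write $Z\in\mathcal L^p$ if $\mathbb E|Z|^p<\infty$, and $\|Z\|=(\mathbb EZ^2)^{1/2}$. For a vector $s$, let $|s|_\infty=\max_j|s_j|$. The closed $\epsilon$-neighborhood of $\mathcal S\subset\mathbb R$ is $\mathcal S^\epsilon$, and $\mathcal C^p(\mathcal S)$ consists of the functions whose derivatives of orders $0,\ldots,p$ are bounded on $\mathcal S$. Constants $C$ do not depend on $n$ and may change from line to line.

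Section 2 describes the dependence structure. The results are stated in Section 3, illustrated in Section 4 and proved in Section 5.

## 2. Dependence structure

We work in the setting of [16]. Let $\eta_i$, $i\in\mathbb Z$, be i.i.d., and let

$$X_i=G(\ldots,\eta_{i-1},\eta_i),\qquad \mathcal F_i=\sigma(\eta_k:k\le i),\qquad \mathcal G_i=\sigma(\eta_{k+1},\varepsilon_k:k\le i),$$

where $G$ is measurable. The errors are i.i.d. with mean $0$ and variance $1$. As in Section 7 of [16], $\varepsilon_i$ is independent of $\mathcal G_{i-1}$. Note that $X_i$ is $\mathcal G_{i-1}$-measurable.

Let $f$ be the density of $X_0$, and let $f(\cdot|\mathcal F_i)$ be the conditional density of $X_{i+1}$ given $\mathcal F_i$. With $\mathcal P_kZ=\mathbb E(Z|\mathcal F_k)-\mathbb E(Z|\mathcal F_{k-1})$, put

$$\theta_i=\sup_x\|\mathcal P_0f(x|\mathcal F_i)\|+\sup_x\|\mathcal P_0f'(x|\mathcal F_i)\|,$$

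$$\Theta_n=\sum_{i=1}^n\theta_i,\qquad \Xi_n=n\Theta_{2n}^2+\sum_{r=n}^\infty(\Theta_{n+r}-\Theta_r)^2.\tag{2.1}$$

As in the proof of Lemma 1 of [16], it is understood that $\mathcal P_0f(\cdot|\mathcal F_i)$ is recovered by integrating $\mathcal P_0f'(\cdot|\mathcal F_i)$. All that we use about $\theta_i$ is the resulting pair of bounds

$$\|\mathcal P_0f(x|\mathcal F_i)\|\le\theta_i,\qquad \|\mathcal P_0f(y|\mathcal F_i)-\mathcal P_0f(x|\mathcal F_i)\|\le\theta_i|y-x|.\tag{2.2}$$

Summable $\theta_i$ give $\Xi_n=O(n)$. Under long-range dependence $\Xi_n$ may grow faster.

## 3. Main results

Fix $\mathcal T=[T_1,T_2]$ with $T_1<T_2$.

**Definition 1.** The class $\mathcal K$ consists of the symmetric kernels $K$ that integrate to $1$, vanish outside an interval $[-k_0,k_0]$ and have a bounded derivative, in the sense of being Lipschitz. Put $\psi_K=\frac12\int u^2K(u)\,du$, $\varphi_K=\int K^2(u)\,du$ and $K_b(u)=K(u/b)$.

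For a bandwidth $b$, define the grid

$$\mathcal T(b)=\{T_1+2k_0bj:0\le j<m(b)\},\qquad m(b)=\lceil(T_2-T_1)/(2k_0b)\rceil.$$

For $m\ge2$, let

$$B_m(z)=\sqrt{2\log m}+\frac{z-\frac12\log\log m-\log(2\sqrt\pi)}{\sqrt{2\log m}}.$$

### 3.1. Simultaneous confidence band for $\mu$

The density and regression estimates are

$$\hat f_b(x)=\frac1{nb}\sum_{i=1}^nK_b(x-X_i),\qquad \hat\mu_b(x)=\frac1{nb\hat f_b(x)}\sum_{i=1}^nK_b(x-X_i)Y_i.$$

For a smooth function $g$, write $\rho_g=g''+2g'f'/f$. The following is Theorem 2 of [16].

**Theorem 1.** *Suppose that $K\in\mathcal K$, $\varepsilon_0\in\mathcal L^3$, $\inf_{\mathcal T}f>0$ and $\inf_{\mathcal T}\sigma>0$. Suppose also that $f,\mu\in\mathcal C^4(\mathcal T^\epsilon)$ and $\sigma\in\mathcal C^2(\mathcal T^\epsilon)$ for some $\epsilon>0$. If $b=b_n$ satisfies*

$$nb^9\log n+\frac{(\log n)^3}{nb^3}+\Xi_n\left[\frac{b^3\log n}{n}+\frac{(\log n)^2}{n^2b^{4/3}}\right]\to0,\tag{3.1}$$

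*then, for all $z\in\mathbb R$,*

$$\mathbb P\left\{\max_{x\in\mathcal T(b)}\frac{\sqrt{nb\hat f_b(x)}}{\sigma(x)\sqrt{\varphi_K}}\,\bigl|\hat\mu_b(x)-\mu(x)-b^2\psi_K\rho_\mu(x)\bigr|\le B_{m(b)}(z)\right\}\to e^{-2e^{-z}}.$$

Solving $e^{-2e^{-z}}=1-\alpha$ for $z$ gives a band of asymptotic level $1-\alpha$ on the grid. The bias term vanishes for kernels with $\psi_K=0$.

### 3.2. Simultaneous confidence band for $\sigma^2$

Following [16], let $\hat\mu_b^*=2\hat\mu_b-\hat\mu_{\sqrt2b}$, and smooth the squared residuals with a second bandwidth $h$:

$$\hat\sigma_h^2(x)=\frac1{nh\hat f_h(x)}\sum_{i=1}^nK_h(x-X_i)[Y_i-\hat\mu_b^*(X_i)]^2.$$

**Theorem 2.** *In addition to the conditions of Theorem 1, suppose that $\varepsilon_0\in\mathcal L^6$, $\nu=\mathbb E\varepsilon_0^4-1>0$, $\sigma\in\mathcal C^4(\mathcal T^\epsilon)$ and $h=h_n\asymp b_n$. Then, for all $z\in\mathbb R$,*

$$\mathbb P\left\{\max_{x\in\mathcal T(h)}\frac{\sqrt{nh\hat f_h(x)}}{\hat\sigma_h^2(x)\sqrt{\varphi_K\nu}}\,\bigl|\hat\sigma_h^2(x)-\sigma^2(x)-h^2\psi_K\rho_{\sigma^2}(x)\bigr|\le B_{m(h)}(z)\right\}\to e^{-2e^{-z}}.$$

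**Remark 1.** Theorem 3 of [16] has the same conclusion, with $\log n/(nh^4)$ in place of the second term of (3.1). That condition is stronger, since the first term of (3.1) forces $h(\log n)^2\to0$. Hence Theorem 2 contains their result.

## 4. Examples

We take $b\asymp h\asymp n^{-\beta}$ and use the bounds on $\Xi_n$ given in Section 4 of [16]. The proofs in Section 5 do not depend on these bounds.

**Example 1** (Nonlinear autoregressions). Let $X_i=Y_{i-1}$ and $\eta_i=\varepsilon_{i-1}$. Then $\mathcal G_i$ is generated by the errors up to time $i$, so the independence assumption holds. Under the contraction and smoothness conditions of Section 4.3 of [16], $\Xi_n=O(n)$. Thus (3.1) holds for $1/9<\beta<1/3$. For the volatility band, the condition in Remark 1 allows only $\beta<1/4$.

**Example 2** (Long-memory linear processes). Let $X_i=\sum_{k\ge0}c_k\eta_{i-k}$, where $c_0=1$ and $c_k=O(k^{-\alpha})$ with $1/2<\alpha<1$. If $\eta_0\in\mathcal L^2$ is centered and has a density in $\mathcal C^2(\mathbb R)$, then $\Xi_n=O(n^{3-2\alpha})$. Thus (3.1) holds when

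$$\max\{1/9,\ 2(1-\alpha)/3\}<\beta<\min\{1/3,\ 3(2\alpha-1)/4\}.$$

## 5. Proofs

Sections 5.1 and 5.2 supply the two tools, and Section 5.3 applies them. Throughout, $n$ is large, $m=m_n\to\infty$ and $\ell=\log m$.

### 5.1. A maximal deviation result

Call a sequence of random vectors $S\in\mathbb R^m$ *Gumbel* if

$$\mathbb P\{|S|_\infty\le B_m(z)\}\to\Lambda(z):=e^{-2e^{-z}}\qquad\text{for all }z.$$

Equivalently, $\sqrt{2\ell}\,\{|S|_\infty-B_m(0)\}$ converges in distribution to $\Lambda$. We need two simple facts.

**(G1)** A standard normal vector $Z\in\mathbb R^m$ is Gumbel, because $m\,\mathbb P\{|Z_1|>B_m(z)\}\to2e^{-z}$ by Mills' ratio.

**(G2)** If $S$ is Gumbel, then $|S|_\infty=O_{\rm p}(\sqrt\ell)$. Hence, by Slutsky's theorem, $(c_jS_j+r_j)_j$ is Gumbel whenever $\max_j|c_j-1|=o_{\rm p}(\ell^{-1})$ and $\max_j|r_j|=o_{\rm p}(\ell^{-1/2})$.

**Proposition 1.** *Let $\varepsilon_0\in\mathcal L^3$. For $1\le i\le n$, let $a_i=(a_{ij})_j\in\mathbb R^m$ be $\mathcal G_{i-1}$-measurable, with at most one nonzero coordinate. If*

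$$\ell^{3/2}\sum_{i=1}^n\mathbb E|a_i|_\infty^3\to0\qquad\text{and}\qquad\max_j\Bigl|\sum_{i=1}^na_{ij}^2-1\Bigr|=o_{\rm p}(\ell^{-3}),\tag{5.1}$$

*then $S=\sum_{i=1}^na_i\varepsilon_i$ is Gumbel.*

*Proof.* Let $\tau=1+\ell^{-3}$. Replacing $a_{ij}$ by $a_{ij}\mathbf 1\{\sum_{k\le i}a_{kj}^2\le\tau\}$ preserves the hypotheses, and with probability tending to one it changes nothing. So we may assume that

$$v_{ij}:=\tau-\sum_{k\le i}a_{kj}^2\ge0\qquad\text{for all }i,j.$$

Let $Z\in\mathbb R^m$ and $\zeta\in\mathbb R$ be standard normal, independent of each other and of everything else. Define

$$H_i=\sum_{k\le i}a_k\varepsilon_k+(\sqrt{v_{ij}}\,Z_j)_j,\qquad 0\le i\le n.$$

Then $H_0=\sqrt\tau Z$ is Gumbel by (G1) and (G2). By (5.1), $|H_n-S|_\infty=O_{\rm p}(\ell^{-3/2}\ell^{1/2})=o_{\rm p}(\ell^{-1/2})$. It therefore suffices to show that $H_n$ is Gumbel.

Fix $z\in\mathbb R$ and $\gamma>0$. Since $B_m(z+\gamma)-B_m(z)=\gamma/\sqrt{2\ell}$, there is a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(t)=1$ for $|t|\le B_m(z)$, $\chi(t)=0$ for $|t|\ge B_m(z+\gamma)$, and $|\chi'''|\le C_\gamma\ell^{3/2}$. The product $F(s)=\prod_j\chi(s_j)$ satisfies

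$$\mathbf 1\{|s|_\infty\le B_m(z)\}\le F(s)\le\mathbf 1\{|s|_\infty\le B_m(z+\gamma)\},\qquad|\partial_j^3F|\le C_\gamma\ell^{3/2}.\tag{5.2}$$

Put $y_i=H_i-a_i\varepsilon_i$. The pair $(y_i,a_i)$ is measurable with respect to $\mathcal G_{i-1}$ and $Z$, so it is independent of $\varepsilon_i$ and of $\zeta$. As $a_i$ has at most one nonzero coordinate,

$$\operatorname{diag}(v_{ij})_j+a_ia_i^T=\operatorname{diag}(v_{i-1,j})_j.$$

Given $\mathcal G_{i-1}$, the vectors $y_i+a_i\zeta$ and $H_{i-1}$ are thus Gaussian with the same mean and covariance. Consequently,

$$\mathbb EF(H_i)-\mathbb EF(H_{i-1})=\mathbb EF(y_i+a_i\varepsilon_i)-\mathbb EF(y_i+a_i\zeta).$$

Expand both terms about $y_i$, along the one coordinate in which $a_i$ can be nonzero. The terms of order at most two cancel, since $\varepsilon_i$ and $\zeta$ have the same first two moments. Summing the remainders over $i$ gives

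$$|\mathbb EF(H_n)-\mathbb EF(H_0)|\le C_\gamma\ell^{3/2}\bigl(\mathbb E|\varepsilon_0|^3+\mathbb E|\zeta|^3\bigr)\sum_{i=1}^n\mathbb E|a_i|_\infty^3\to0.$$

Together with (5.2), this yields

$$\limsup_n\mathbb P\{|H_n|_\infty\le B_m(z)\}\le\Lambda(z+\gamma),\qquad\liminf_n\mathbb P\{|H_n|_\infty\le B_m(z+\gamma)\}\ge\Lambda(z).$$

Since $z$ and $\gamma$ are arbitrary and $\Lambda$ is continuous, $H_n$ is Gumbel. □

### 5.2. A variance bound

**Lemma 1.** *Let $J$ be an interval of length $d$ on which $f\le C_0$. Let $g$ be measurable with $|g|\le\mathbf 1_J$. Then*

$$\Bigl\|\sum_{i=1}^n[g(X_i)-\mathbb Eg(X_i)]\Bigr\|\le2\sqrt{C_0nd}+\sqrt{2\Xi_n}\,\Bigl(\Bigl|\int g\Bigr|+d^2\Bigr).$$

*Proof.* Put $\lambda=|\int g|+d^2$ and fix $x\in J$. For $l\ge1$, conditioning on $\mathcal F_l$ gives

$$\mathcal P_0g(X_{l+1})=\mathcal P_0f(x|\mathcal F_l)\int g+\int g(y)\,[\mathcal P_0f(y|\mathcal F_l)-\mathcal P_0f(x|\mathcal F_l)]\,dy.$$

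By (2.2) and stationarity, $\|\mathcal P_kg(X_i)\|\le\lambda\theta_{i-k-1}$ whenever $k\le i-2$.

The $\eta_i$ have a trivial tail $\sigma$-field, so $g(X_i)-\mathbb Eg(X_i)=\sum_{k\le i}\mathcal P_kg(X_i)$ in $\mathcal L^2$. Each of $\sum_i\mathcal P_ig(X_i)$ and $\sum_i\mathcal P_{i-1}g(X_i)$ is a sum of orthogonal terms, with norm at most $\sqrt n\,\|g(X_0)\|\le\sqrt{C_0nd}$. Group the remaining terms by $k$. By orthogonality, their sum has squared norm at most

$$\lambda^2\sum_{k\le n-2}\Bigl(\sum_{i=\max(1,k+2)}^n\theta_{i-k-1}\Bigr)^2.$$

For $k<-n$, the inner sum is $\Theta_{n+r}-\Theta_r$ with $r=-k-1\ge n$. For each of the other $2n-1$ values of $k$, it is at most $\Theta_{2n}$. The display is therefore at most $2\lambda^2\Xi_n$. □

### 5.3. Proofs of the results in Section 3

Write $m=m(b)$ and $x_j=T_1+2k_0bj$. By (3.1), $b\to0$ and $nb^3\to\infty$. Hence $m\asymp1/b$, $\ell\le\log n$, and every positive power of $b$ is $o(\ell^{-3})$.

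Suppose that $g$ is bounded by a constant and vanishes outside a window $[x-k_0b,x+k_0b]\subset\mathcal T^\epsilon$. By Lemma 1, the average $A(g)=(nb)^{-1}\sum_ig(X_i)$ satisfies

$$\|A(g)-\mathbb EA(g)\|\le C\left\{\frac1{\sqrt{nb}}+\frac{\sqrt{\Xi_n}}n\Bigl(\frac1b\Bigl|\int g\Bigr|+b\Bigr)\right\}.\tag{5.3}$$

Since $\int g=O(b)$, the right side is always $O(\kappa_n)$, where

$$\kappa_n:=(nb)^{-1/2}+\sqrt{\Xi_n}/n=O(b^{2/3})$$

by (3.1). To pass to maxima over the grid we use only $\mathbb E\max_jD_j^2\le\sum_j\mathbb ED_j^2$, that is,

$$\max_j|D_j|=O_{\rm p}\bigl(b^{-1/2}\max_j\|D_j\|\bigr).\tag{5.4}$$

**Proof of Theorem 1.** We have

$$\hat f_b(x)\,[\hat\mu_b(x)-\mu(x)-b^2\psi_K\rho_\mu(x)]=W(x)+R(x),\tag{5.5}$$

where

$$W(x)=\frac1{nb}\sum_iK_b(x-X_i)\sigma(X_i)\varepsilon_i,$$

$$R(x)=\frac1{nb}\sum_iK_b(x-X_i)[\mu(X_i)-\mu(x)-b^2\psi_K\rho_\mu(x)].$$

*Step 1: Kernel averages.* Let $L$ be one of $K$, $|K|$, $K^2$, and let $w$ be Lipschitz on $\mathcal T^\epsilon$. Then

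$$\max_j\Bigl|\frac1{nb}\sum_iL\Bigl(\frac{x_j-X_i}b\Bigr)w(X_i)-w(x_j)f(x_j)\int L\Bigr|=O_{\rm p}(b^{1/6}).\tag{5.6}$$

Indeed, the expectation of each difference is $O(b)$, uniformly in $j$. By (5.3) and (5.4), the centered parts contribute $O_{\rm p}(b^{-1/2}\kappa_n)$. In particular, $\max_j|\hat f_b(x_j)/f(x_j)-1|=O_{\rm p}(b^{1/6})$.

*Step 2: The stochastic part.* Set

$$a_{ij}=\frac{K_b(x_j-X_i)\sigma(X_i)}{\sigma(x_j)\sqrt{nb\varphi_Kf(x_j)}},\qquad S_j=\sum_ia_{ij}\varepsilon_i=\frac{\sqrt{nb}\,W(x_j)}{\sigma(x_j)\sqrt{\varphi_Kf(x_j)}}.$$

The open windows around the grid points are disjoint, so $a_i$ has at most one nonzero coordinate. Also $|a_i|_\infty\le C(nb)^{-1/2}$, whence

$$\ell^{3/2}\sum_i\mathbb E|a_i|_\infty^3\le C\left\{\frac{(\log n)^3}{nb^3}\right\}^{1/2}\to0.$$

The second condition in (5.1) follows from (5.6) with $L=K^2$ and $w=\sigma^2$. By Proposition 1, $S$ is Gumbel.

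*Step 3: The bias part.* The function $q(y)=[\mu(y)-\mu(x)]f(y)$ has $q(x)=0$ and $q''(x)=\rho_\mu(x)f(x)$. Taylor's formula and the symmetry of $K$ give, uniformly in $x\in\mathcal T$,

$$\mathbb ER(x)=\int K(u)\,[q(x+bu)-b^2\psi_K\rho_\mu(x)f(x+bu)]\,du=O(b^4).$$

Next, $R(x)=bA(g)$ with

$$g(y)=b^{-1}K_b(x-y)[\mu(y)-\mu(x)-b^2\psi_K\rho_\mu(x)].$$

This function is bounded by a constant, and $\int g=O(b^2)$ because $\int uK(u)\,du=0$. So (5.3) yields $\|R(x)-\mathbb ER(x)\|\le C(\sqrt{b/n}+b^2\sqrt{\Xi_n}/n)$. By (5.4) and (3.1),

$$\sqrt{nb}\,\max_j|R(x_j)|=O_{\rm p}\Bigl(\sqrt{nb^9}+\sqrt b+\sqrt{b^4\Xi_n/n}\Bigr)=o_{\rm p}(\ell^{-1/2}).$$

By (5.5), the statistic in the theorem is the maximum over $j$ of the absolute value of

$$\sqrt{\frac{f(x_j)}{\hat f_b(x_j)}}\;S_j+\frac{\sqrt{nb}\,R(x_j)}{\sigma(x_j)\sqrt{\varphi_K\hat f_b(x_j)}}.$$

Steps 1–3 and (G2) complete the proof. □

**Remark 2.** Of (3.1), Steps 1 and 2 use only $b\to0$, $(\log n)^3/(nb^3)\to0$ and $\Xi_n=O(n^2b^{4/3})$. They apply with any nonvanishing Lipschitz function in place of $\sigma$, and any standardized $\mathcal L^3$ function of $\varepsilon_i$ in place of $\varepsilon_i$. They therefore also prove the general maximal deviation result, Theorem 5 of [16].

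**Proof of Theorem 2.** Condition (3.1) holds for $h$ and $\sqrt2b$ as well as for $b$, and $\log m(h)\sim\ell$. In this proof the $x_j$ are the points of $\mathcal T(h)$.

*Step 1: Known mean.* Let $\bar\sigma_h^2$ be defined as $\hat\sigma_h^2$, with $\mu$ in place of $\hat\mu_b^*$. It is the Nadaraya–Watson estimate in the model

$$[Y_i-\mu(X_i)]^2=\sigma^2(X_i)+\sqrt\nu\,\sigma^2(X_i)e_i,\qquad e_i=(\varepsilon_i^2-1)/\sqrt\nu\in\mathcal L^3.$$

Theorem 1 applies to this model. It gives the assertion with $\bar\sigma_h^2$ in the numerator and $\sigma^2$ in the denominator. We claim that

$$\max_j|\hat\sigma_h^2(x_j)-\bar\sigma_h^2(x_j)|=o_{\rm p}\{(nb\ell)^{-1/2}\}.\tag{5.7}$$

Given (5.7), (G2) lets us put $\hat\sigma_h^2$ in the numerator. Then $\max_j|\hat\sigma_h^2(x_j)-\sigma^2(x_j)|=O_{\rm p}(b^2+\sqrt{\ell/(nb)})=o_{\rm p}(1/\ell)$, so (G2) lets us put it in the denominator too. It remains to prove (5.7).

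*Step 2: The error $\Delta=\hat\mu_b^*-\mu$.* Reduce $\epsilon$ so that $\inf_{\mathcal T^\epsilon}f>0$, and let $I=\mathcal T^{\epsilon/2}$. For Lipschitz functions on $I$, define the norm

$$N(g)=\sup_I|g|+\Bigl(b\int_I(g')^2\Bigr)^{1/2}.$$

The product and quotient rules give $N(g_1g_2)\le N(g_1)N(g_2)$, and $N(1/g)\le c^{-1}+c^{-2}N(g)$ if $g\ge c>0$. Moreover, $\sup_Ig^2\le|I|^{-1}\int_Ig^2+2\int_I|gg'|$ and $2|gg'|\le g^2/b+b(g')^2$. For random $g$ it follows that

$$\|N(g)\|\le Cb^{-1/2}\operatorname*{ess\,sup}_{x\in I}\,\bigl(\|g(x)\|+b\|g'(x)\|\bigr).\tag{5.8}$$

Both $\hat f_b(x)$ and $b\hat f_b'(x)$ are averages covered by (5.3). Hence $N(\hat f_b-\mathbb E\hat f_b)=O_{\rm p}(b^{1/6})$. Since $N(\mathbb E\hat f_b-f)=O(b)$, we obtain $N(1/\hat f_b)=O_{\rm p}(1)$.

Now write $\hat\mu_b-\mu=(W+U)/\hat f_b$, where $U(x)=(nb)^{-1}\sum_iK_b(x-X_i)[\mu(X_i)-\mu(x)]$. There are three contributions.

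- $W(x)$ and $bW'(x)$ are sums of martingale differences, with norms $O\{(nb)^{-1/2}\}$.
- $U(x)/b$ and $U'(x)$ are averages covered by (5.3). After centering, $U(x)$ and $bU'(x)$ therefore have norms $O(b\kappa_n)$. This is $O\{(nb)^{-1/2}\}$ because $b^3\Xi_n/n\to0$.
- $\mathbb EU(x)=\int K(u)[\mu(x+bu)-\mu(x)]f(x+bu)\,du$ and its derivative are $O(b^2)$, by Taylor's formula and symmetry.

Apply (5.8) to $W$ and $U-\mathbb EU$, and repeat the argument with bandwidth $\sqrt2b$. This gives

$$N(\Delta)=O_{\rm p}(r_n),\qquad r_n=b^2+(nb^2)^{-1/2}.\tag{5.9}$$

*Step 3: Summation by parts.* With $w_{ij}=K_h(x_j-X_i)\sigma(X_i)\varepsilon_i$,

$$nh\hat f_h(x_j)[\hat\sigma_h^2(x_j)-\bar\sigma_h^2(x_j)]=\sum_iK_h(x_j-X_i)\Delta^2(X_i)-2\sum_iw_{ij}\Delta(X_i).$$

By (5.6) with $L=|K|$ and by (5.9), the first sum is $O_{\rm p}(nbr_n^2)$, uniformly in $j$.

For the second sum, let $J_j\subset I$ be the window $[x_j-k_0h,x_j+k_0h]$, with left endpoint $s_j$. Put $M_j(t)=\sum_iw_{ij}\mathbf 1\{X_i\ge t\}$. For fixed $t$ this is a sum of martingale differences, so $\|M_j(t)\|^2\le Cnb$. Writing $\Delta(X_i)=\Delta(s_j)+\int_{s_j}^{X_i}\Delta'$ for $X_i\in J_j$, we get the pathwise identity

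$$\sum_iw_{ij}\Delta(X_i)=\Delta(s_j)M_j(s_j)+\int_{J_j}\Delta'(t)M_j(t)\,dt.$$

By the Cauchy–Schwarz inequality, its absolute value is at most $N(\Delta)Q_j$, where

$$Q_j=|M_j(s_j)|+\Bigl(b^{-1}\int_{J_j}M_j^2\Bigr)^{1/2}.$$

Since $\|Q_j\|\le C\sqrt{nb}$, (5.4) gives $\max_jQ_j=O_{\rm p}(\sqrt n)$. Finally, by (5.6), $\min_j\hat f_h(x_j)$ is bounded away from zero with probability tending to one. Therefore

$$\sqrt{nb\ell}\,\max_j|\hat\sigma_h^2(x_j)-\bar\sigma_h^2(x_j)|=O_{\rm p}\bigl(r_n^2\sqrt{nb\ell}+r_n\sqrt{\ell/b}\bigr)=O_{\rm p}\Bigl(\sqrt{nb^9\ell}+\sqrt{\ell/(nb^3)}+\sqrt{b^3\ell}\Bigr).$$

The last bound is $o_{\rm p}(1)$ by (3.1), which proves (5.7). □
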